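\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\WH}{\mathrm{W_2H}}
\newcommand{\WI}{\mathrm{W_2I}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Time-uniform Talagrand inequalities]{A topological characterization of time-uniform Talagrand inequalities for diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talagrand's inequality $\WH$ for the law of a diffusion, with a constant independent of the time horizon, is a path space strengthening of the transportation-information inequality $\WI$. Its classical proofs need global convexity. We consider complete manifolds whose Bakry-Emery curvature is uniformly positive outside a compact set, which includes all compact manifolds, and obtain three results:
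\begin{enumerate}
\item The time-uniform $\WH$ holds whenever the fundamental group is finite, however negative the curvature is inside the compact set. The drift need not be a gradient.
\item For reversible diffusions this condition is also necessary, and it is equivalent to the Lyapunov condition on the universal cover. When it fails, the constant grows at least linearly in time.
\item The corresponding log-Sobolev inequality on path space can fail to be time-uniform on a simply connected surface.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

A diffusion carries quadratic transport inequalities at two levels: for its invariant measure, and for the law of its trajectory. At the first level there are criteria that require no convexity. At the second level one wants a constant that does not depend on the length of the trajectory, since this gives Gaussian concentration for all Lipschitz functionals of a long path. We show that the obstruction to such a constant is topological.

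We begin with notation. Let $E$ be a connected complete smooth Riemannian manifold of dimension $n$ without boundary, with distance $d$. Fix $x_0\in E$ and put $d_0=d(x_0,\cdot)$. For a smooth vector field $Z$ set
\[ \L=\Delta+Z,\qquad \Ric_Z(v,v)=\Ric(v,v)-\langle\nabla_vZ,v\rangle . \]
The \emph{reversible case} is $Z=-\nabla V$, where $\mu=e^{-V}\dd x$ is a probability measure. Let $W_2$ be the quadratic Wasserstein distance and $H$ the relative entropy, and put $I(f^2\mu|\mu)=\int|\nabla f|^2\dd\mu$ for $f\ge0$. The inequalities $\WH(C)$ and $\WI(C)$ state, respectively, that for all probability measures $\nu$
\[ W_2(\nu,\mu)^2\le 2C\,H(\nu|\mu),\qquad W_2(\nu,\mu)^2\le 2C\,I(\nu|\mu). \]
The first makes sense on any metric space. The second was introduced by Guillin-L\'eonard-Wu-Yao \cite{GLWY} to control time averages of the diffusion. Following Cattiaux-Guillin-Wu \cite{CGW}, the \emph{Lyapunov condition} asks for a continuous function $W>0$ in $H^1_{\rm loc}$ and constants $c>0$, $b\ge0$ with
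\begin{equation}\label{lya}
\L W\le(-c\,d_0^2+b)W
\end{equation}
in the sense of distributions. The starting point of this paper is the following result of Liu.

\begin{theorem}[{\cite[Theorem 1.3]{Liu}}]\label{thmLiu}
In the reversible case, $\mu$ satisfies $\WI$ with some constant if and only if \eqref{lya} holds.
\end{theorem}

Let $\P_x$ and $\P_\mu$ be the laws of the $\L$-diffusion $(X_t)$ started from $x$ and from the invariant measure $\mu$. For an integer $T\ge1$, let $\P^T_x$ and $\P_\mu^T$ be their restrictions to $C([0,T],E)$. For two paths put $D_k=\max_{k\le t\le k+1}d(\omega_t,\omega'_t)$ and
\[ d_2(\omega,\omega')^2=\int_0^Td(\omega_t,\omega_t')^2\dd t,\qquad d_*(\omega,\omega')^2=\sum_{k=0}^{T-1}D_k^2 . \]
The distance $d_*$ dominates both $d_2$ and the uniform distance.

Djellout-Guillin-Wu \cite{DGW} proved that on $\mathbb R^n$, under global dissipativity, $\P_x^T$ satisfies $\WH(C)$ for $d_2$ with $C$ independent of $x$ and $T$. On manifolds the corresponding hypothesis is $\Ric_Z\ge\kappa>0$ everywhere; see Wang \cite{Wang}. If $\Ric_Z$ is only bounded below by a negative number, these methods give constants that grow exponentially in $T$.

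Weaker statements are known without convexity. Reflection coupling gives contraction in $W_1$ (Eberle \cite{Eb2}). Geometric ergodicity gives concentration for functionals with bounded differences (Dedecker-Gou\"ezel \cite{DG}). Contraction of the one-time laws in $W_p$, $p>1$, is studied by Monmarch\'e \cite{Mon}. As far as we know, the following has remained open even for Brownian motion on a general compact manifold.

\begin{question}\label{q1}
Can $\WH$ hold on path space uniformly in $T$ without positive curvature?
\end{question}

In the reversible case, the time-uniform $\WH(C)$ for $\P_\mu^T$ and $d_2$ implies $\WI(C)$ for $\mu$, with the same constant (Lemma \ref{lemWI}). Lacker-Yeung \cite{LY} showed that $\WI$ is equivalent to dimension-free concentration of time averages. This suggests a second question.

\begin{question}\label{q2}
Is $\WI$, or equivalently \eqref{lya}, enough for the time-uniform $\WH$? If not, what is missing?
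\end{question}

Under positive curvature one can derive $\WH$ on path space from a log-Sobolev inequality (LSI).

\begin{question}\label{q3}
Does the time-uniform $\WH$ always come from a time-uniform LSI?
\end{question}

We answer these questions under the following assumption:
\begin{equation}\label{curv}
\Ric_Z\ge\kappa>0\quad\text{outside some compact set }\Lambda\subset E .
\end{equation}
It is empty when $E$ is compact. On $\mathbb R^n$ it covers every smooth potential that is uniformly convex outside a ball, at every temperature. It implies \eqref{lya} and the existence of a unique invariant probability measure $\mu$ (Lemma \ref{lemErg}). Here is the answer to Question \ref{q1}.

\begin{theorem}\label{thmSuff}
Assume \eqref{curv}, and suppose that $\pi_1(E)$ is finite. Then there are $A,\lambda,C>0$ with the following properties.
\begin{enumerate}
\item For all $x,y\in E$ there is a coupling of $\P_x$ and $\P_y$ such that
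\begin{equation}\label{coup}
\sum_{k\ge0}e^{\lambda k}\,\E D_k^2\le A\,d(x,y)^2 .
\end{equation}
\item For all $x$ and $T$, the laws $\P_x^T$ and $\P_\mu^T$ satisfy $\WH(C)$ for $d_*$, and hence for $d_2$ and for the uniform distance.
\end{enumerate}
\end{theorem}

Our main theorem answers Question \ref{q2}. The inequality $\WI$ is not enough, as the circle already shows. What is needed is the Lyapunov condition on the universal cover $\tilde E$.

\begin{theorem}\label{thmMain}
In the reversible case, under \eqref{curv}, the following are equivalent:
\begin{enumerate}
\item The group $\pi_1(E)$ is finite.
\item The lift of $\L$ to $\tilde E$ satisfies the Lyapunov condition \eqref{lya}.
\item There are $A,\lambda>0$ such that couplings satisfying \eqref{coup} exist for all $x,y$.
\item There is $C$ such that $\P_\mu^T$ satisfies $\WH(C)$ for $d_2$, for every $T$.
\item There is $C$ such that $\E_\mu e^{\theta(F-\E_\mu F)}\le e^{C\theta^2/2}$ for every $T$, every $\theta\in\mathbb R$ and every bounded $F$ that is $1$-Lipschitz for $d_2$.
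\end{enumerate}
If $\pi_1(E)$ is infinite, there is $c>0$ such that the best constant in $\WH$ for $\P_\mu^T$ and $d_2$ is at least $cT$ for all large $T$.
\end{theorem}

Finiteness of $\pi_1$ is a familiar \emph{consequence} of curvature positivity, as in the Myers-type theorems of Li \cite{Li} and Wylie \cite{Wy}. Here it replaces curvature positivity.

For instance, let $E$ be compact with finite fundamental group, and let $F$ be a smooth function of finitely many integrals $\int_0^Tg_i(t,X_t)\dd t$ with $g_i$ smooth. The slope of $F$ for $d_2$ is the norm of its $L^2$ gradient $DF$. So the usual linearization of $\WH$ gives
\[ \Var_{\P_x}(F)\le C\,\E_x\int_0^T|DF(t)|^2\dd t \]
with $C$ independent of $T$. This is a spectral gap for the $E$-valued stochastic heat equation on the half-line, which Chen-Wu-Zhu-Zhu \cite{CWZZ} obtained for positive Ricci curvature.

The answer to Question \ref{q3} is negative.

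\begin{proposition}\label{propLSI}
There is a metric on $S^2$ for which Brownian motion $(Z=0)$ satisfies the conclusion of Theorem \ref{thmSuff}, while the inequality $\Ent(F^2)\le2C\,\E|\nabla F|^2$ under $\P_\mu^T$ forces $C\ge T/2$ for $T\ge2$. Here $|\nabla F|$ is the slope for $d_*$.
\end{proposition}

The idea behind Theorem \ref{thmSuff} is the following. Bismut's formula converts a displacement of the starting point into a random weight. On a simply connected manifold this weight can be removed, up to an arbitrarily small error, by deforming the path with its endpoints fixed. The only exception is the part of the weight that depends on the final point, and mixing makes that part exponentially small. The small remainder is then absorbed by the very estimate we are proving.

Splitting a variation into a controlled part and a small remainder is reminiscent of Hairer-Mattingly \cite{HM1}. The deformation step is a variant of Aida's irreducibility theorem for loop spaces \cite{Aida}, and we prove the version we need. Our constants are not explicit. We do not know whether \eqref{curv} can be weakened to \eqref{lya} together with a lower curvature bound.

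Section 2 collects standard estimates and Section 3 contains the deformation argument. Theorem \ref{thmSuff} is proved in Section 4. Theorem \ref{thmMain} and Proposition \ref{propLSI} are proved in Section 5.

\section{Ergodicity and derivative formulas}

From now on we assume \eqref{curv} with $x_0\in\Lambda$, and we fix $K\ge0$ such that $\Ric_Z\ge-K$. The diffusion does not explode. It has a smooth positive transition density, and its semigroup $P_t$ is strong Feller. Constants denoted by $c$ may change from line to line.

\begin{lemma}\label{lemErg}
Condition \eqref{lya} holds. There are a unique invariant probability measure $\mu$ and $\alpha>0$ such that
\[ \E_xd_0^2(X_t)\le e^{-\kappa t}d_0^2(x)+c,\qquad \|P_t(x,\cdot)-\mu\|_{TV}\le c\,e^{-\alpha t}(1+d_0^2(x)). \]
\end{lemma}

\begin{proof}
Along a minimizing unit speed geodesic $\gamma$ from $x_0$, the Riccati equation gives $\frac{\dd}{\dd r}\L d_0(\gamma_r)\le-\Ric_Z(\dot\gamma_r,\dot\gamma_r)$. Hence $\L d_0\le c-\kappa d_0$ off the cut locus and away from $x_0$, and so $\L d_0^2\le c-\kappa d_0^2$. The cut locus contributes a nonpositive term, both in the sense of distributions and in It\^o's formula \cite[Chapter 3]{Hsu}. This gives the moment bound, and \eqref{lya} with $W=e^{\kappa d_0^2/8}$. The transition density is bounded below on compact sets, so Harris' theorem \cite{HM2} gives the rest.
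\end{proof}

Write the It\^o differential of the diffusion as $\sqrt2\,\dd\beta_t+Z\,\dd t$, where $\beta$ is a Brownian motion in the tangent spaces along $X$. Let $(\F_t)$ be the natural filtration. Let $M_{s,t}:T_{X_s}E\to T_{X_t}E$ be the damped parallel transport, defined by $M_{s,s}=\mathrm{id}$ and
\[ \tfrac{D}{\dd t}M_{s,t}v=-\Ric(M_{s,t}v)+\nabla_{M_{s,t}v}Z . \]
Put $M_t=M_{0,t}$. Then $|M_{s,t}|\le e^{K(t-s)}$, and $|M_t|\le e^{-\kappa t}$ until $X$ hits $\Lambda$.

A \emph{cylinder function} is $F=f(X_{t_1},\dots,X_{t_m})$ with $0<t_1<\dots<t_m$ and $f$ bounded and Lipschitz. The law of $(X_{t_j})_j$ has a density. So the partial gradients $\nabla_jf$ are defined almost surely, and $F$ can be approximated in $L^2$, together with these gradients, using smooth $f$.

The classical identity $\langle\nabla P_t\varphi(x),v\rangle=\E_x\langle\nabla\varphi(X_t),M_tv\rangle$, the Markov property and It\^o's formula give (see \cite[Chapter 8]{Hsu} and \cite{Wang})
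\begin{align}
\langle\nabla_x\E_xF,v\rangle&=\sum_j\E_x\langle\nabla_jf,M_{t_j}v\rangle,\label{der}\\
\E_x[F|\F_t]&=\E_xF+\sqrt2\int_0^t\langle\Gamma_s,\dd\beta_s\rangle,\qquad
\Gamma_s=\sum_{t_j>s}\E_x[M_{s,t_j}^*\nabla_jf\,|\,\F_s].\label{CO}
\end{align}
For a stopping time $\tau$, let $F^\tau$ be obtained from $F$ by freezing the variables with $t_j\le\tau$ and subtracting $\tau$ from the other times. By \eqref{der}, $\Gamma_\tau$ is the gradient of $z\mapsto\E_zF^\tau$ at $z=X_\tau$.

We shall twice pass from finitely many times to whole paths, as follows. A coupling of finite-dimensional marginals extends to a coupling of the two path laws. The set of all such couplings is weakly compact. So a bound on a cost $\sum_kw_kD_k^2$ that holds with the maxima restricted to any finite set of times holds for the full cost, by monotone convergence.

\begin{lemma}\label{lemUnit}
For all $x$, the law $\P_x^1$ satisfies $W_2^2\le4e^{2K}H$ for the uniform distance.
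\end{lemma}

\begin{proof}
Let $F$ be a cylinder function with times in $(0,1]$ and $\inf F>0$. Apply It\^o's formula to $m_t\log m_t$, where $m_t=\E_x[F^2|\F_t]$. Then \eqref{CO} and the Cauchy-Schwarz inequality give
\[ \Ent(F^2)\le4e^{2K}\,\E_x\Big(\sum_j|\nabla_jf|\Big)^2 . \]
This is an LSI on $E^m$ for the distance $\max_jd(z_j,z_j')$. The Otto-Villani theorem on metric spaces \cite{GRS} gives the claim for the marginals, and we pass to the limit.
\end{proof}

For $y\in E$ and $u\in T_yE$, the Bismut weight is the following random variable under $\P_y$:
\[ N_u=\frac1{\sqrt2}\int_0^1\langle M_su,\dd\beta_s\rangle . \]
It is centered and linear in $u$. For $|u|=1$ we have $\|N_u\|_2\le e^K$ and $\|N_u\|_4\le c$.

\begin{lemma}\label{lemMix}
For $|u|=1$ and $\ell\ge2$,
\[ \|\E_y[N_u|X_\ell]\|_2\le\delta_\ell(y):=c\,e^{-\alpha\ell/6}(1+d_0(y)). \]
\end{lemma}

\begin{proof}
If $|\varphi|\le1$, then by Cauchy-Schwarz and Lemma \ref{lemErg},
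\[ \E_y[N_u\varphi(X_\ell)]=\E_y\big[N_u(P_{\ell-1}\varphi(X_1)-\mu(\varphi))\big]\le c\,e^{-\alpha\ell/2}(1+d_0(y)). \]
This bounds the $L^1$ norm of $\E_y[N_u|X_\ell]$. Now use $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$.
\end{proof}

\section{Deforming paths with fixed endpoints}

In this section $E$ is simply connected and $\ell\ge2$ is a fixed integer. For a cylinder function $G=f(X_{t_1},\dots,X_{t_m})$ with times in $(0,\ell]$, define its \emph{interior gradient}
\[ g^\circ(G)=\sum_{t_j<\ell}|\nabla_jf| . \]
The gradient in the variable $X_\ell$ is left out.

\begin{lemma}\label{lemIrr}
Let $y\in E$. If $G_i\to G$ and $g^\circ(G_i)\to0$ in $L^2(\P_y)$, then $G$ is almost surely a function of $X_\ell$.
\end{lemma}

\begin{proof}
We may assume that the $G_i$ are smooth and that $\sum_i(\|G_i-G\|_2+\|g^\circ(G_i)\|_2)<\infty$. Let $U\ni y$ be a relatively compact connected open set. It lies in a compact connected manifold with boundary, whose fundamental group is finitely generated. Contracting the generators in $E$, we find a relatively compact open set $U'\supset U$ in which every loop of $U$ is contractible.

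\smallskip
{\bf Step 1. A flow on Wiener space.}
Choose smooth compactly supported vector fields $e_0,\dots,e_q$ such that $\L=e_0+\frac12\sum_{a\ge1}e_a^2$ near $\overline{U'}$. In particular $e_1,\dots,e_q$ span the tangent spaces there. Let $\mathbb W$ be the Wiener space of $\mathbb R^q$-valued paths on $[0,\ell]$, and $\mathbb H$ its Cameron-Martin space. Let $\pi_m$ be piecewise linear interpolation with mesh $2^{-m}\ell$, and $S_m$ its range. We call the affine spaces $w+S_m$ \emph{slices}.

Let $\Theta_t(w)$ be the stochastic flow of diffeomorphisms of $\dd\xi=e_0\,\dd t+\sum_ae_a\circ\dd w^a$, and put $\xi_t(w)=\Theta_t(w)y$. Until it leaves $U'$, the path $\xi$ has law $\P_y$. By the Wong-Zakai theorem for flows \cite{Kun}, there is a subsequence along which, almost surely, the ODE flows driven by $\pi_mw$ converge to $\Theta(w)$, with all spatial derivatives and uniformly in $t$. Let $\mathbb W_0$ be the set of $w$ for which they converge in this sense to a family of diffeomorphisms, and use the limit as our version of $\Theta$.

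For $w\in\mathbb W_0$ and $h\in\mathbb H$, let $Y^h$ solve the ODE
\begin{equation}\label{ode}
\dot Y_t=\sum_{a\ge1}\big((\Theta_t(w)^{-1})_*e_a\big)(Y_t)\,\dot h^a_t,\qquad Y_0=y,
\end{equation}
and put $\xi^{w,h}_t=\Theta_t(w)Y^h_t$. For piecewise linear drivers, the flow driven by $w+h$ is the composition of $\Theta(w)$ with the flow of \eqref{ode}. Passing to the limit, we see that $\mathbb W_0$ is invariant under each $S_m$, and that $\xi(w+h)=\xi^{w,h}$ for $h\in S_m$.

The map $\Psi_w(h)=\xi^{w,h}_\ell$ is smooth on $\mathbb H$. It is a submersion, because the fields in \eqref{ode} span the tangent space at $Y_t^h$ for small $t$. Put $\Psi(w)=\xi_\ell(w)$. Let $O_m$ be the set of $w\in\mathbb W_0$ such that $\xi(w)$ stays in $U'$ and the restriction of $\Psi$ to $w+S_m$ is a submersion at $w$. These sets are open in each slice, and they increase to the set where $\xi(w)$ stays in $U'$. An \emph{$m$-leaf} is a connected component of a level set of $\Psi$ in $O_m\cap(w+S_m)$. On $\bigcup_mO_m$, write $\Phi,\Phi_i,g_i$ for $G,G_i,g^\circ(G_i)$ evaluated at $\xi(w)$.

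\smallskip
{\bf Step 2. $\Phi$ is constant on leaves.}
If $h\in S_m$ is tangent to a leaf, then $\partial_h\xi_\ell=0$, and so
\[ |\partial_h\Phi_i|\le g_i\,\sup_t|\partial_h\xi_t| . \]
Let $\mathcal N_m$ be the set of $w\in O_m$ for which one of the following fails: the function $\sum_i(|\Phi_i-\Phi|+g_i)$ is locally integrable on the leaf through $w$, and $w$ is a Lebesgue point of $\Phi$ on this leaf. Apply Fubini's theorem, first to the slices and then in countably many charts in which $\Psi$ is a projection. It shows that $\mathcal N_m$ is a null set.

On a leaf where the sum is locally integrable, $\Phi_i\to\Phi$ in $L^1_{\rm loc}$ and the gradients of $\Phi_i$ along the leaf tend to $0$ in $L^1_{\rm loc}$. So $\Phi$ is almost everywhere constant on it. Hence $\Phi(w)=\Phi(w')$ whenever $w,w'\notin\mathcal N_m$ lie on the same $m$-leaf.

\smallskip
{\bf Step 3. Paths with the same endpoint lie on a common leaf.}
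Let $w\in\mathbb W_0$ and $h^*\in S_m$. Suppose that $\xi(w)$ and $\xi(w+h^*)$ stay in $U$ and have the same endpoint. We claim that $w$ and $w+h^*$ lie on the same $m'$-leaf for all large $m'$.

The two paths are homotopic in $U'$ with fixed ends. Apply $\Theta_t(w)^{-1}$ at each time $t$. This joins the constant loop $y$ to the loop $Y^{h^*}$ within the set
\[ \mathcal U=\{Y:\ Y_0=Y_\ell=y,\ \ \Theta_t(w)Y_t\in U'\text{ for all }t\}, \]
which is open in the uniform topology. Approximate finitely many loops of this homotopy by piecewise geodesic ones, and interpolate between neighbours along short geodesics. We obtain a homotopy $(Y^{(s)})_{0\le s\le1}$ in $\mathcal U$ that is continuous in the $H^1$ topology.

Along loops of $\mathcal U$ the fields in \eqref{ode} span the tangent spaces. So each $Y^{(s)}$ solves \eqref{ode} for a control of minimal norm, which depends continuously on $s$. At $s=0$ this control is $0$. At $s=1$ it produces the same loop as $h^*$, and so does every control on the segment between the two. We thus have a continuous curve $(h_s)_{0\le s\le1}$ in $\mathbb H$ from $0$ to $h^*$, along which $\xi^{w,h_s}$ stays in $U'$ and $\Psi_w(h_s)=\Psi(w)$.

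By compactness of the curve, there is $m_1\ge m$ such that $\dd\Psi_w(h_s)$ is onto on $S_{m_1}$ for all $s$. Let $R_s$ be a continuous family of right inverses with values in $S_{m_1}$. As $m'\to\infty$, $\pi_{m'}h_s\to h_s$ in $\mathbb H$, uniformly in $s$. By the implicit function theorem, for large $m'$ the equation
\[ \Psi_w(\pi_{m'}h_s+R_sz_s)=\Psi(w) \]
has a unique small solution $z_s$. It is continuous in $s$, vanishes at $s=0$ and $s=1$, and tends to $0$ uniformly as $m'\to\infty$. For large $m'$ the curve $w+\pi_{m'}h_s+R_sz_s$ therefore lies in $O_{m'}$. This proves the claim.

\smallskip
{\bf Step 4. A zero-one law.}
Let $\mathcal G_m=\sigma(w-\pi_mw)$. These $\sigma$-fields decrease and have trivial intersection. Conditioning on $\mathcal G_m$ means integrating a Gaussian density over a slice.

Fix $a\in\mathbb R$ and $m_0$. Consider the $w\in O_{m_0}\setminus\bigcup_m\mathcal N_m$ for which $\xi(w)$ stays in $U$. Split them into the sets $B^+$, where $\Phi>a$, and $B^-$, where $\Phi\le a$. For $m\ge m_0$, the map $\Psi$ is a submersion on slices at the points of $B^\pm$. So the measures $\P(B^\pm,\Psi\in\dd z\,|\,\mathcal G_m)$ have densities $p_m^\pm(w,z)$.

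By Steps 2 and 3, the parts of $B^+$ and $B^-$ in any one slice have disjoint images under $\Psi$. Hence $p_m^+\wedge p_m^-=0$ almost everywhere. On the other hand, $p_m^\pm=\E[p^\pm_{m_0}|\mathcal G_m]$. By reverse martingale convergence for each $z$, and dominated convergence in $z$, we get $p_m^\pm\to\E p_{m_0}^\pm$ in $L^1(\mathbb W\times E)$. Therefore the unconditional laws of $\Psi$ on $B^+$ and on $B^-$ are mutually singular.

Let $m_0\to\infty$ and then $U\uparrow E$. The laws of $X_\ell$ on $\{G>a\}$ and on $\{G\le a\}$ are mutually singular. Thus $\{G>a\}\in\sigma(X_\ell)$ up to a null set, for every $a$.
\end{proof}

For $R>0$, let $\eta_R(y)$ be the smallest $\eta\ge0$ such that
\begin{equation}\label{eta}
|\E_y[GN_u]|\le R\,\|g^\circ(G)\|_{L^2(\P_y)}+\eta\,\Var_{\P_y}(G)^{1/2}
\end{equation}
for all unit vectors $u\in T_yE$ and all cylinder functions $G$ with times in $(0,\ell]$. Clearly $\eta_R\le e^K$, and $\eta_R$ is nonincreasing in $R$. It suffices to test smooth $G$, and then all terms of \eqref{eta} are continuous in $(y,u)$. So $\eta_R$ is lower semicontinuous, hence measurable.

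\begin{lemma}\label{lemEta}
For every $y$, we have $\lim_{R\to\infty}\eta_R(y)\le\delta_\ell(y)$.
\end{lemma}

\begin{proof}
Suppose that $\eta_R(y)>a>0$ for all $R$. Then there are centered $G_i$ of variance $1$ and unit vectors $u_i$ with
\[ \E_y[G_iN_{u_i}]>a+i\,\|g^\circ(G_i)\|_2 . \]
In particular $\|g^\circ(G_i)\|_2\le e^K/i$. Along a subsequence, $u_i\to u$ and $G_i\to G$ weakly in $L^2$. By Mazur's lemma, convex combinations of the tails of $(G_i)$ converge strongly to $G$. Their interior gradients still tend to $0$, since $g^\circ$ is convex. By Lemma \ref{lemIrr}, $G$ is a function of $X_\ell$. As $\|G\|_2\le1$, Lemma \ref{lemMix} gives $a\le\E_y[GN_u]\le\delta_\ell(y)$.
\end{proof}

\section{The time-uniform $\WH$ for a finite fundamental group}

\begin{proof}[Proof of Theorem \ref{thmSuff}]
The universal cover has finitely many sheets, so it satisfies \eqref{curv}. The projection does not increase distances, and any two points of $E$ have lifts at the same distance. Both conclusions therefore descend from $\tilde E$ to $E$, and we may assume that $E$ is simply connected.

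\smallskip
{\bf Part 1. A gradient estimate.}
By Lemma \ref{lemErg}, we can fix an integer $\ell\ge2$ such that
\[ \sup_{x\in\Lambda}\E_x\delta_\ell(X_1)^2<\varepsilon:=(8e^{2K+1}\ell)^{-1}. \]
The functions $x\mapsto\E_x\eta_R(X_1)^2$ are continuous by the strong Feller property. By Lemma \ref{lemEta}, they decrease as $R\to\infty$ to a limit that is less than $\varepsilon$ on $\Lambda$. Since $\Lambda$ is compact, we can fix $R$ such that
\begin{equation}\label{choice}
\sup_{x\in\Lambda}\E_x\eta_R(X_1)^2\le\varepsilon .
\end{equation}
Finally, put $\lambda=\min\{\kappa,1/(\ell+2)\}$.

For a cylinder function $F$ define
\[ g_F(t)=\sum_{t-1<t_j\le t}|\nabla_jf|,\qquad \mathcal D(F)=\int_0^\infty e^{-\lambda t}g_F(t)^2\dd t . \]
Each $|\nabla_jf|$ contributes to $g_F$ exactly on $[t_j,t_j+1)$. So, by Cauchy-Schwarz,
\begin{equation}\label{sums}
\begin{gathered}
\sum_je^{-\kappa t_j}|\nabla_jf|\le e^\kappa\kappa^{-1/2}\,\mathcal D(F)^{1/2},\\
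\sum_{t_j<\ell+1}|\nabla_jf|\le\sqrt{e(\ell+2)}\,\mathcal D(F)^{1/2}.
\end{gathered}
\end{equation}
Also $\mathcal D(F^\tau)\le e^{\lambda\tau}\mathcal D(F)$, since $g_{F^\tau}(t)\le g_F(t+\tau)$.

Let $A_T$ be the best constant in
\begin{equation}\label{grad}
|\nabla_x\E_xF|\le A_T\,(\E_x\mathcal D(F))^{1/2},
\end{equation}
over all $x\in E$ and all cylinder functions with times in $(0,T]$. Let $a_T$ be the best constant when $x$ is restricted to $\Lambda$. Both are finite by \eqref{der}. We show that they are bounded independently of $T$. Applying \eqref{grad} to $F^s$ gives
\begin{equation}\label{gam}
|\Gamma_s|^2\le A_T^2\,e^{\lambda s}\,\E_x[\mathcal D(F)|\F_s].
\end{equation}
The same holds at stopping times $\tau$, with $a_T$ in place of $A_T$ if $X_\tau\in\Lambda$.

First let $x$ be arbitrary, $v\in T_xE$ a unit vector, and $\tau$ the hitting time of $\Lambda$. By \eqref{der},
\[ \langle\nabla_x\E_xF,v\rangle=\E_x\sum_{t_j\le\tau}\langle\nabla_jf,M_{t_j}v\rangle+\E_x\big[\mathbf 1_{\tau<T}\langle\Gamma_\tau,M_\tau v\rangle\big]. \]
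We have $|M_t|\le e^{-\kappa t}$ for $t\le\tau$, and $\lambda\le\kappa$. So \eqref{sums} and \eqref{gam} yield
\begin{equation}\label{far}
A_T\le e^\kappa\kappa^{-1/2}+a_T .
\end{equation}

Now let $x\in\Lambda$, and put $N=2^{-1/2}\int_1^2\langle M_sv,\dd\beta_s\rangle$. By \eqref{CO},
\[ \E_x[FN]=\E_x\int_1^2\langle\Gamma_s,M_sv\rangle\dd s=\sum_j\big((t_j-1)_+\wedge1\big)\,\E_x\langle\nabla_jf,M_{t_j}v\rangle . \]
Comparing with \eqref{der}, we get
\begin{equation}\label{bis}
|\langle\nabla_x\E_xF,v\rangle|\le e^{2K}\,\E_x\sum_{t_j<2}|\nabla_jf|+|\E_x[FN]| .
\end{equation}

In $\E_x[FN]$ we may replace $F$ by $G=\E_x[F|\F_{\ell+1}]$. Condition on $\F_1$ and consider the shifted path $(X_{1+t})$, which starts from $X_1$. For this path, $N$ is the Bismut weight $N_u$ with $u=M_1v$, and $|u|\le e^K$. Moreover $G$ is a cylinder function with times in $(0,\ell]$, and its interior gradient is at most $\E_x[\sum_{t_j<\ell+1}|\nabla_jf|\,|\,\F_{\ell+1}]$. By \eqref{CO} and \eqref{gam},
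\[ \E_x\Var(G|\F_1)=2\int_1^{\ell+1}\E_x|\Gamma_s|^2\dd s\le2e\ell\,A_T^2\,\E_x\mathcal D(F). \]
Apply \eqref{eta} conditionally on $\F_1$. Using Cauchy-Schwarz, \eqref{choice} and \eqref{sums}, we obtain
\[ |\E_x[FN]|\le e^K\Big(R\sqrt{e(\ell+2)}+\sqrt{2e\ell\varepsilon}\,A_T\Big)(\E_x\mathcal D(F))^{1/2}. \]
By the choice of $\varepsilon$, we have $e^K\sqrt{2e\ell\varepsilon}=\frac12$. So \eqref{bis} gives
\[ a_T\le(e^{2K}+e^KR)\sqrt{e(\ell+2)}+\tfrac12A_T . \]
Together with \eqref{far} and $A_T<\infty$, this shows that $A_\infty:=\sup_TA_T<\infty$.

\smallskip
{\bf Part 2. The coupling.}
We use Kuwada's duality argument \cite{Kuw}. Fix times $t_1<\dots<t_m$ and equip $E^m$ with the geodesic distance
\[ \rho(z,z')^2=\sum_ke^{\lambda k}\max_{k<t_j\le k+1}d(z_j,z'_j)^2 . \]
At a point of differentiability, the slope of $f$ for $\rho$ is given by $|\nabla f|_\rho^2=\sum_ke^{-\lambda k}g_F(k+1)^2$. For $k<t\le k+1$ we have $g_F(t)\le g_F(k)+g_F(k+1)$, and $g_F(0)=0$. Hence $\mathcal D(F)\le4|\nabla f|_\rho^2$.

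Let $f$ be bounded and Lipschitz, and put $Q_sf(z)=\inf_{z'}\{f(z')+\rho(z,z')^2/(2s)\}$. Then $\partial_sQ_sf\le-\frac12|\nabla Q_sf|^2_\rho$ almost everywhere; see \cite{GRS}. Let $(\gamma_s)_{0\le s\le1}$ be a minimizing geodesic from $x$ to $y$. The function $\varphi(s)=\E_{\gamma_s}Q_sf(X_{t_1},\dots,X_{t_m})$ is Lipschitz. By Part 1, for almost every $s$,
\[ \varphi'(s)\le-\tfrac12\E_{\gamma_s}|\nabla Q_sf|_\rho^2+2A_\infty\, d(x,y)\big(\E_{\gamma_s}|\nabla Q_sf|^2_\rho\big)^{1/2}\le2A_\infty^2\,d(x,y)^2 . \]
By Kantorovich duality, the marginals of $\P_x$ and $\P_y$ can be coupled with $\E\rho^2\le4A_\infty^2d(x,y)^2$. Passing to whole paths gives \eqref{coup} with $A=4A_\infty^2$.

\smallskip
{\bf Part 3. The transport inequality.}
This part uses only \eqref{coup} and Section 2, and follows the scheme of Marton \cite{Mar} and of \cite{DGW}. Let $H(\mathbb Q|\P_x^T)<\infty$. Let $h_k$ be the $\mathbb Q$-average of the relative entropy of the conditional law of the path on $[k,k+1]$ given $\F_k$, with respect to $\P^1_{X_k}$. By the chain rule, $\sum_{k<T}h_k=H(\mathbb Q|\P_x^T)$.

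Let $\mathbb Q^k$ be the law that follows $\mathbb Q$ up to time $k$ and the $\L$-diffusion afterwards. Thus $\mathbb Q^0=\P_x^T$ and $\mathbb Q^T=\mathbb Q$. Couple $\mathbb Q^k$ with $\mathbb Q^{k+1}$ as follows: the paths agree on $[0,k]$, they are coupled by Lemma \ref{lemUnit} on $[k,k+1]$, and they are coupled by \eqref{coup} after time $k+1$. Optimal couplings can be chosen measurably, so this is well defined. Under this coupling, $D_j=0$ for $j<k$, and for $j\ge k$
\[ \|D_j\|_2\le2e^K\theta_{j-k}\sqrt{h_k},\qquad\text{where }\theta_0=1,\quad\theta_i=\sqrt A\,e^{-\lambda(i-1)/2}\ \ (i\ge1). \]
Glue these $T$ couplings together. Minkowski's inequality and Young's convolution inequality give
\[ W_2(\mathbb Q,\P_x^T)^2\le4e^{2K}\sum_j\Big(\sum_{k\le j}\theta_{j-k}\sqrt{h_k}\Big)^2\le4e^{2K}\Big(\sum_i\theta_i\Big)^2H(\mathbb Q|\P_x^T), \]
where $W_2$ refers to $d_*$. The constant does not depend on $x$ or $T$.

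Finally, for an integer $s$, the restriction of a path to $[s,s+T]$ is $1$-Lipschitz for $d_*$. By Lemma \ref{lemErg}, its law under $\P_x$ converges to $\P_\mu^T$ as $s\to\infty$. The inequality $\WH(C)$ is preserved by $1$-Lipschitz maps and by weak limits \cite{DGW}, so it holds for $\P_\mu^T$.
\end{proof}

\section{The topological obstruction}

In this section we are in the reversible case, and we write $\P=\P_\mu^T$. We first justify the link with $\WI$ stated in the introduction. It does not use \eqref{curv}.

\begin{lemma}\label{lemWI}
If $\P_\mu^T$ satisfies $\WH(C)$ for $d_2$ for all $T$, then $\mu$ satisfies $\WI(C)$.
\end{lemma}

\begin{proof}
By density and lower semicontinuity of $W_2$, it suffices to treat $\nu=f^2\mu$ with $f$ smooth, positive and constant outside a compact set. Let $\mathbb Q$ be the stationary diffusion with generator $\L+2\nabla\log f\cdot\nabla$. All its one-time marginals equal $\nu$, and Girsanov's theorem gives $H(\mathbb Q|\P)=H(\nu|\mu)+T\,I(\nu|\mu)$. Hence
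\[ T\,W_2(\nu,\mu)^2\le W_2(\mathbb Q,\P)^2\le2C\big(H(\nu|\mu)+T\,I(\nu|\mu)\big). \]
Divide by $T$ and let $T\to\infty$.
\end{proof}

The homotopy class of a path is not continuous for $d_2$, so we cannot test $\WH$ directly on functions of it. The next lemma gets around this. It relies on a consequence of the Lyons-Zheng decomposition \cite[Section 5.7]{FOT} and the Burkholder-Davis-Gundy inequality. For every $1$-Lipschitz $u$, every interval $J\subset[0,T]$ and every $q\ge2$,
\begin{equation}\label{LZ}
\E\sup_{s,t\in J}|u(X_t)-u(X_s)|^q\le c_q|J|^{q/2}.
\end{equation}

\begin{lemma}\label{lemLin}
Suppose that $\P$ satisfies $\WH(C)$ for $d_2$. Let $F$ be a bounded Borel function of the path, and let $0\le g\in L^2(\P)$. Assume that for each ball $B\subset E$ there is $r>0$ such that
\begin{equation}\label{haj}
|F(\omega)-F(\omega')|\le(g(\omega)+g(\omega'))\,d_2(\omega,\omega')
\end{equation}
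for all paths in $B$ at uniform distance at most $r$. Then $\Var(F)\le8C\,\E g^2$.
\end{lemma}

\begin{proof}
Suppose first that $F$ vanishes on paths that leave some ball $B$. Apply the hypothesis to a slightly larger ball. We get $r>0$ such that \eqref{haj} holds for all pairs of paths at uniform distance at most $r$.

For small $\epsilon>0$ put $\mathbb Q=(1+\epsilon(F-\E F))\P\le2\P$. Then $H(\mathbb Q|\P)\le\epsilon^2\Var(F)$. So there is a coupling $(X,Y)$ of $\P$ and $\mathbb Q$ with $\E d_2^2\le2C\epsilon^2\Var(F)$. Let $\mathcal B$ be the event that one of the two paths stays in $B$ and their uniform distance exceeds $r$. We claim that $\mathcal B$ has probability $o(\epsilon)$.

Take a finite $r/4$-net $(z_i)$ of $B$, and put $u_i=d(\cdot,z_i)$ and $\delta=\sqrt\epsilon$. On $\mathcal B$ there are $t$ and $i$ with $|u_i(X_t)-u_i(Y_t)|>r/2$. There are two cases.
\begin{itemize}
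\item One of the processes $u_i(X)$, $u_i(Y)$ oscillates by more than $r/8$ on some interval of length $\delta$. By \eqref{LZ} with $q=8$, this has probability $O(\delta^3)$.
\item Otherwise $d(X_s,Y_s)\ge r/4$ on an interval of length $\delta$, so $d_2^2\ge\delta r^2/16$. This has probability $O(\epsilon^2/\delta)$.
\end{itemize}
Both bounds are $O(\epsilon^{3/2})$, which proves the claim. Off $\mathcal B$, the inequality \eqref{haj} holds for $(X,Y)$. Therefore
\[ \epsilon\Var(F)=\E[F(Y)-F(X)]\le(2+o(1))\,\|g\|_2\,\epsilon\sqrt{2C\Var(F)}+o(\epsilon), \]
and the conclusion follows as $\epsilon\to0$.

For general $F$ we construct a cutoff. For a dyadic interval $J\subset[0,T]$ of length $2^{-k}$, $k\ge0$, let $a_J(\omega)$ be the average of $d_0(\omega_t)$ over $J$. Put $b_J=a_J$ if $k=0$. If $k\ge1$, put $b_J=|a_J-a_{J'}|$, where $J'$ is the parent of $J$. Each $b_J$ is $2^{1+k/2}$-Lipschitz for $d_2$. Summing over all such intervals, define for $R>0$
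\[ \chi=\Big(1-\sum_J(b_J-R2^{-k/4})_+\Big)_+,\qquad \gamma=\sum_J2^{1+k/2}\,\mathbf 1_{\{b_J>R2^{-k/4}\}} . \]
Then $|\chi(\omega)-\chi(\omega')|\le(\gamma(\omega)+\gamma(\omega'))\,d_2(\omega,\omega')$ for all pairs of paths. If $\chi(\omega)>0$, telescoping along nested intervals gives $\max_td_0(\omega_t)\le7R+1$.

By \eqref{LZ} with $q=16$, we have $\P(b_J>R2^{-k/4})\le cR^{-16}2^{-4k}$ for $k\ge1$. There are $T2^k$ intervals of length $2^{-k}$. Hence $\|\gamma\|_2\to0$ and $\P(\chi=1)\to1$ as $R\to\infty$. Apply the first case to $\chi F$, with $g+\|F\|_\infty\gamma$ in place of $g$, and let $R\to\infty$.
\end{proof}

Let $\tilde d$ be the distance on $\tilde E$, and fix a lift $\tilde x_0$ of $x_0$.

\begin{lemma}\label{lemRay}
If $\pi_1(E)$ is infinite, there are arbitrarily long minimizing geodesics in $\tilde E$ that start from $\tilde x_0$ and project into a fixed compact subset of $E$.
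\end{lemma}

\begin{proof}
The orbit of $\tilde x_0$ under the deck group is unbounded. Take minimizing unit speed geodesics from $\tilde x_0$ to points of this orbit. It suffices to bound the length $a$ of any piece $\sigma$ whose endpoints lie over $\Lambda$ and whose interior does not.

We argue as in \cite{Wy}. Suppose that $a\ge2$. The second variation formula with the test function $\min\{t,1,a-t\}$ gives
\[ \int_0^a\Ric(\dot\sigma,\dot\sigma)\,\dd t\le2(n-1)+2\sup_{d(\cdot,\Lambda)\le1}|\Ric| . \]
Also $\int_0^a\mathrm{Hess}\,V(\dot\sigma,\dot\sigma)\,\dd t\le2\sup_\Lambda|\nabla V|$. Adding the two bounds and using \eqref{curv}, we get $\kappa a\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
The implication $(1)\Rightarrow(3)$ is in Theorem \ref{thmSuff}, and $(3)\Rightarrow(4)$ is Part 3 of its proof. Three things remain.

\smallskip
{\bf Part 1. Linear growth of the constant, and $(4)\Rightarrow(1)$.}
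Suppose that $\pi_1(E)$ is infinite and that $\P=\P_\mu^T$ satisfies $\WH(C)$ for $d_2$. For a path $\omega$ with lift $\tilde\omega$, put
\[ \Phi(\omega)=\frac1{T^2}\int_0^T\!\!\int_0^T\tilde d(\tilde\omega_s,\tilde\omega_t)\,\dd s\,\dd t . \]
This does not depend on the choice of lift. Consider two paths in a ball $B$ whose uniform distance is less than the injectivity radius on $B$. They have lifts with $\tilde d(\tilde\omega_t,\tilde\omega_t')=d(\omega_t,\omega_t')$ for all $t$. For such paths,
\[ |\Phi(\omega)-\Phi(\omega')|\le2T^{-1/2}d_2(\omega,\omega'). \]

Let $m$ be a median of $\Phi$, let $a\ge m$, and put $b=14\sqrt{C/T}$. Apply Lemma \ref{lemLin} to
\[ F=\min\{1,(\Phi-a)_+/b\},\qquad g=\frac{2}{b\sqrt T}\,\mathbf 1_{\{\Phi>a\}} . \]
Since $\P(F=0)\ge\frac12$, we have $\Var(F)\ge\frac12\E F^2$. Hence
\[ \P(\Phi>a+b)\le\frac{64C}{b^2T}\,\P(\Phi>a)\le e^{-1}\,\P(\Phi>a). \]
Iterating, and treating $-\Phi$ in the same way, we obtain
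\begin{equation}\label{tail}
\P(|\Phi-m|\ge r)\le2e^{1-r/b},\qquad r>0 .
\end{equation}

Next we bound two tails from below. Let $\tilde p\in\tilde E$ lie over the compact set of Lemma \ref{lemRay}, and let $\tilde z,\tilde q$ be within distance $1$ of $\tilde p$. Consider the event that the lifted diffusion started from $\tilde z$ stays in the open ball $B(\tilde p,3)$ up to time $1$ and ends in $B(\tilde q,1)$. Its probability is positive by ellipticity, and lower semicontinuous in $(\tilde z,\tilde p,\tilde q)$. These triples form a compact set modulo the deck group. So the probability is at least some constant $p>0$.

Let $\sigma:[0,T]\to\tilde E$ be a unit speed geodesic from Lemma \ref{lemRay}. By the Markov property, with probability at least $\mu(B(x_0,1))\,p^T$ the path has a lift that stays within distance $4$ of $\sigma_t$ for all $t$. On this event $\Phi\ge T/3-8$. Replacing $\sigma$ by the constant path $\tilde x_0$, we get the same lower bound for the probability that $\Phi\le6$.

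One of these two events is contained in $\{|\Phi-m|\ge T/6-7\}$. So \eqref{tail} gives, for $T>42$,
\[ \mu(B(x_0,1))\,p^T\le2\exp\Big(1-\frac{T/6-7}{b}\Big). \]
For large $T$ this forces $b\ge c>0$, that is, $C\ge c'T$.

\smallskip
{\bf Part 2. The equivalence of $(4)$ and $(5)$.}
The implication $(4)\Rightarrow(5)$ follows from $W_1\le W_2$ and the Bobkov-G\"otze criterion \cite{BG}.

Conversely, fix $T$ and $N$, and observe a long stationary path in $N$ windows of length $T$ separated by gaps of length $s$. This observation map is $1$-Lipschitz from $d_2$ to the $\ell^2$ product of the distances $d_2$. By Lemma \ref{lemErg}, its law converges in total variation to $(\P_\mu^T)^{\otimes N}$ as $s\to\infty$. So the bound in $(5)$ holds for all tensor powers of $\P^T_\mu$, with the same constant. By Gozlan's theorem \cite{Goz}, applied on the completion of the path space for $d_2$, this is $\WH(C)$.

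\smallskip
{\bf Part 3. The equivalence of $(1)$ and $(2)$.}
If $\pi_1(E)$ is finite, then $\tilde E$ satisfies \eqref{curv}, and Lemma \ref{lemErg} gives $(2)$.

Conversely, assume $(2)$, and let $\tilde\mu$ be the lift of $\mu$. Testing \eqref{lya} against $h^2/W$, as in \cite[Lemma 2.1]{Liu}, gives
\[ c\int h^2\,\tilde d(\tilde x_0,\cdot)^2\,\dd\tilde\mu\le\int(|\nabla h|^2+bh^2)\,\dd\tilde\mu,\qquad h\in C_c^\infty(\tilde E). \]
Apply this to the translates of one nonzero $h$ by deck transformations. The right side does not change, while the left side is unbounded if the group is infinite. So $\pi_1(E)$ is finite.
\end{proof}

The last example is inspired by Eberle's use of a neck to rule out a spectral gap on loop spaces \cite{Eb1}.

\begin{proof}[Proof of Proposition \ref{propLSI}]
Give $S^2$ a smooth metric containing the flat cylinder $[-2,2]\times\mathbb R/2\pi\mathbb Z$, with coordinates $(r,\vartheta)$. Theorem \ref{thmSuff} applies. For a path in the cylinder, let $w$ be the total increment of the angle $\vartheta$, and put $\chi=(1-\max_t|r_t|)_+$. Set $F=e^{kw/2}\chi$ for such paths, and $F=0$ for all others.

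For $T\ge2$, the slopes of $w$ and $\chi$ for $d_*$ are at most $\sqrt2$ and $1$. On the event $\{\max_t|r_t|\le1\}$, the variable $w$ is centered Gaussian with variance $2T$ and is independent of $(r_t)$. Therefore
\[ \Ent(F^2)\ge k^2T\,\E F^2,\qquad \E|\nabla F|^2\le(k^2+c_T)\,\E F^2, \]
where $c_T=2\P(\max_t|r_t|\le1)/\E\chi^2$ does not depend on $k$. Truncating $w$ makes $F$ bounded and Lipschitz, so the LSI applies to $F$ by dominated convergence. It gives $k^2T\le2C(k^2+c_T)$. Letting $k\to\infty$, we obtain $C\ge T/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aida} S. Aida, Differential calculus on path and loop spaces II. Irreducibility of Dirichlet forms on loop spaces, Bull. Sci. Math. 122 (1998).

\bibitem{BG} S. G. Bobkov, F. G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, J. Funct. Anal. 163 (1999).

\bibitem{CGW} P. Cattiaux, A. Guillin, L. Wu, A note on Talagrand's transportation inequality and logarithmic Sobolev inequality, Probab. Theory Related Fields 148 (2010).

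\bibitem{CWZZ} X. Chen, B. Wu, R. Zhu, X. Zhu, Stochastic heat equations for infinite strings with values in a manifold, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{DG} J. Dedecker, S. Gou\"ezel, Subgaussian concentration inequalities for geometrically ergodic Markov chains, Electron. Commun. Probab. 20 (2015).

\bibitem{DGW} H. Djellout, A. Guillin, L. Wu, Transportation cost-information inequalities and applications to random dynamical systems and diffusions, Ann. Probab. 32 (2004).

\bibitem{Eb1} A. Eberle, Absence of spectral gaps on a class of loop spaces, J. Math. Pures Appl. 81 (2002).

\bibitem{Eb2} A. Eberle, Reflection couplings and contraction rates for diffusions, Probab. Theory Related Fields 166 (2016).

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, Dirichlet Forms and Symmetric Markov Processes, 2nd ed., de Gruyter, 2011.

\bibitem{Goz} N. Gozlan, A characterization of dimension free concentration in terms of transportation inequalities, Ann. Probab. 37 (2009).

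\bibitem{GRS} N. Gozlan, C. Roberto, P.-M. Samson, Hamilton Jacobi equations on metric spaces and transport entropy inequalities, Rev. Mat. Iberoam. 30 (2014).

\bibitem{GLWY} A. Guillin, C. L\'eonard, L. Wu, N. Yao, Transportation-information inequalities for Markov processes, Probab. Theory Related Fields 144 (2009).

\bibitem{HM1} M. Hairer, J. C. Mattingly, Ergodicity of the 2D Navier-Stokes equations with degenerate stochastic forcing, Ann. of Math. 164 (2006).

\bibitem{HM2} M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, Progr. Probab. 63, Birkh\"auser, 2011.

\bibitem{Hsu} E. P. Hsu, Stochastic Analysis on Manifolds, Amer. Math. Soc., 2002.

\bibitem{Kun} H. Kunita, Stochastic Flows and Stochastic Differential Equations, Cambridge Univ. Press, 1990.

\bibitem{Kuw} K. Kuwada, Duality on gradient estimates and Wasserstein controls, J. Funct. Anal. 258 (2010).

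\bibitem{LY} D. Lacker, L. C. Yeung, A characterization of transportation-information inequalities for Markov processes in terms of dimension-free concentration, arXiv:2012.02304.

\bibitem{Li} X.-M. Li, On extensions of Myers' theorem, Bull. London Math. Soc. 27 (1995).

\bibitem{Liu} Y. Liu, A new characterization of quadratic transportation-information inequalities, arXiv:1506.02489.

\bibitem{Mar} K. Marton, Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration, Ann. Probab. 24 (1996).

\bibitem{Mon} P. Monmarch\'e, Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity, arXiv:2603.00773.

\bibitem{Wang} F.-Y. Wang, Analysis for Diffusion Processes on Riemannian Manifolds, World Scientific, 2014.

\bibitem{Wy} W. Wylie, Complete shrinking Ricci solitons have finite fundamental group, Proc. Amer. Math. Soc. 136 (2008).

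\end{thebibliography}

\end{document}
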